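\documentclass[eqsecnum,floats,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tr}{\mathrm{tr}\,}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\bf #1}\par\nopagebreak}
\newcommand{\result}[2]{\vskip 0.1in\noindent{\bf Result #1.} {\it #2}\vskip 0.1in}

\begin{document}
\title{Free quantum fields with nontrivial translations: classification and existence of Lagrangians for arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The components of a free quantum field may carry a finite--dimensional representation of the whole Poincar\'e group. Ka\'zmierczak gave Lagrangians for two such fields, of spin $0$ and $1/2$. We classify, for every mass and every spin or helicity, the fields of this kind whose components are linearly independent at a point. We then find a necessary and sufficient condition for a massive field in an arbitrary finite--dimensional representation to have a real local Lagrangian without spurious solutions, both with and without parity invariance. For an indecomposable field with independent components, and with parity not imposed, the condition is that its Lorentz types $(A,B)$ form a set symmetric under $A\leftrightarrow B$ and that $\min(A+B)-\max|A-B|\le 1$. It can be met for every spin. Explicit dependence on the coordinates is proved to be unavoidable. The criterion also covers ordinary fields. It shows that, if higher derivatives are allowed, a single double--traceless symmetric tensor suffices for the Lagrangian of a massive particle of any integer spin.
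\end{abstract}
\maketitle

\section{Introduction}

A free quantum field ties together two representations of the Poincar\'e group.\footnote{The universal covering group is meant throughout. We call a representation faithful if its kernel contains nothing beyond the rotation by $2\pi$.} One is unitary and defines the particle. The other is finite--dimensional and acts on the components of the field \cite{Wein}. The second one is customarily taken to be trivial on translations. Shurtleff \cite{Shur} removed this restriction and found that the resulting {\it Poincar\'e field} is an ordinary field multiplied by the matrix that represents the translation by $x$. Ka\'zmierczak \cite{Kaz} obtained the same factorization for massive particles, imposed causality and discrete symmetries, and constructed Lagrangians for a four--component field of spin $1/2$ and a five--component field of spin $0$. Both depend explicitly on the coordinates. He suggested that faithful indecomposable representations may suffice for all fields of physical interest, and left open the other representations and the massless particles.

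The factorization leaves two questions unanswered. Which Poincar\'e fields exist, and which of them have a Lagrangian?

The first question concerns indecomposable representations. Paneitz \cite{Pan} listed them up to dimension eight, and Lenczewski and Gruber \cite{LG} constructed several series. Jakobsen \cite{Jak} attached an oriented graph to a representation, classified those generated by a Lorentz scalar, and exhibited continuous families. We shall see that a field with independent components contains each Lorentz representation at most once, and we shall determine all the representations with this property.

The second question includes, as the special case of trivial translations, the problem of auxiliary fields posed by Fierz and Pauli \cite{FP}. For first order equations it has long been studied one spin sector at a time \cite{GMS,Cox}. Singh and Hagen \cite{SH} found Lagrangians for all spins. For integer spin $j$ they use auxiliary traceless tensors of ranks $0,\dots,j-2$. Sharapov and Shcherbatov \cite{SS} allowed higher derivatives and obtained, for all integer $j$, covariant systems with as many equations as unknowns and with one auxiliary tensor of rank $j-1$. They brought these systems to Lagrangian form in particular cases, and pointed out the lack of a practical criterion for this last step. Minimal auxiliary sectors for a family of two--derivative models were recently examined in \cite{MM}. The chiral actions of \cite{OS} need no auxiliary fields, but they are not real. As far as we know, no necessary and sufficient condition for an arbitrary representation has been given. We shall derive one, which is a finite system of linear equations.

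The fields are classified in Section \ref{free} (Result 1). In Section \ref{lagr} we obtain the general criterion (Results 2 and 3), solve it for the classified fields (Result 4) and apply it to the fields of Fierz and Pauli (Result 5). Conclusions are drawn in Section \ref{conc}. The conventions and an algebraic lemma are given in the appendices.

\section{Free causal fields with nontrivial translations}\label{free}

\subsection{General formalism}

Fix a particle of mass $m>0$ and spin $j$, or of mass zero and helicity $h$. We assume the usual statistics and, unless stated otherwise, a distinct antiparticle. Let $\rho(\Lambda,b)=\rho(b)\rho(\Lambda)$, with $\rho(b)=\exp(ib\cdot\PP)$, be a representation on a finite--dimensional complex space $V$. A Poincar\'e field is a nonzero causal field, linear in the annihilation operators $a_p$ of the particle and the creation operators $a^{c\dag}_p$ of the antiparticle, such that
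\be
U(\Lambda,b)\psi(x)U^{-1}(\Lambda,b)=\rho^{-1}(\Lambda,b)\psi(\Lambda x+b).
\ee
Since $\rho(\Lambda x+b)\rho(\Lambda)=\rho(\Lambda,b)\rho(x)$, this law is equivalent to \cite{Shur,Kaz}
\be\label{fact}
\psi(x)=\rho(x)\tilde\psi(x),\qquad
\tilde\psi(x)=\int\left(e^{-ip\cdot x}u(p)a_p+e^{ip\cdot x}v(p)a^{c\dag}_p\right)d\Gamma_p ,
\ee
where $\tilde\psi$ is an ordinary causal field in the Lorentz representation $\rho(\Lambda)$.

Decompose $V=\bigoplus_\lambda\CC^{n_\lambda}\otimes V_\lambda$ into irreducible Lorentz representations, or {\it types}, $\lambda=(A,B)$. Let $S$ be the set of types that occur. The rotation by $2\pi$ is central in the Poincar\'e group, so its eigenspaces are invariant under $\rho$. An indecomposable representation therefore never contains both integer and half--integer spins, which answers a question raised in \cite{Kaz}. We assume from now on that $V$ contains spins of one kind only.

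We shall use the following facts from Sections 5.7 and 5.9 of \cite{Wein}. A nonzero field of type $(A,B)$ exists if and only if
\be\label{allowed}
|A-B|\le j\le A+B,\quad A+B-j\in\mathbb{Z}\quad(m>0),\qquad\qquad B-A=h\quad(m=0).
\ee
Its annihilation and creation parts $\phi^\pm_\lambda$ are each unique up to a factor. The factors can be chosen so that the fields $\phi_\lambda=\phi_\lambda^++\phi_\lambda^-$ are all derivatives of one causal field.

It follows that $\tilde\psi=\sum_\lambda(u_\lambda\otimes\phi^+_\lambda+v_\lambda\otimes\phi^-_\lambda)$ with $u_\lambda,v_\lambda\in\CC^{n_\lambda}$. At space--like separation, the (anti)commutator of $\phi^+_\lambda$ with $\phi_\nu^{+\dag}$ is opposite to that of $\phi^-_\lambda$ with $\phi_\nu^{-\dag}$. It does not vanish identically there, since it is a nonzero distribution of positive frequency. Causality thus requires $u_\lambda u_\nu^\dag=v_\lambda v_\nu^\dag$ for all $\lambda,\nu$. After a change of the phase of $a^c$ we have
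\be\label{psit}
\tilde\psi=\sum_\lambda u_\lambda\otimes\phi_\lambda .
\ee

We call $\psi$ {\it nondegenerate} if its components are linearly independent at a point, that is, if the columns of the amplitudes $\rho(x)u(p)$ and $\rho(x)v(p)$ span $V$ as $p$ runs over the mass shell. This property does not depend on $x$. At $x=0$ the span is Lorentz invariant, so by (\ref{psit}) it equals $\bigoplus\CC u_\lambda\otimes V_\lambda$. Hence $\psi$ is nondegenerate precisely when every $\lambda\in S$ satisfies (\ref{allowed}), $n_\lambda=1$ and $u_\lambda\ne0$.

\subsection{The generators of translations}

Let all $n_\lambda\le1$. We realize $V_{(A,B)}$ as the polynomials of degree $2A$ in a spinor $z$ and of degree $2B$ in a spinor $w$ (Appendix \ref{A1}). On polynomials of degree $n$ in $z$ define
\be
E^+_\alpha=z_\alpha,\qquad E^-_\alpha=\frac{1}{n(n+1)}\,\varepsilon_{\alpha\alpha'}\frac{\partial}{\partial z_{\alpha'}},
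\ee
with $E^-=0$ for $n=0$. Let $F^\pm_{\dot\alpha}$ be the same operators in $w$. Euler's identity gives
\be\label{euler}
E^-_\alpha E^+_{\alpha'}-E^-_{\alpha'}E^+_\alpha=\frac{\varepsilon_{\alpha\alpha'}}{n+1}\quad(n\ge0),\qquad
E^+_\alpha E^-_{\alpha'}-E^+_{\alpha'}E^-_\alpha=-\frac{\varepsilon_{\alpha\alpha'}}{n+1}\quad(n\ge1).
\ee
By the Clebsch--Gordan rule, the most general four--vector operator acts on $V_\lambda$ as
\be\label{P}
\PP_{\alpha\dot\alpha}\big|_{V_\lambda}=\sum_{\sigma,\tau=\pm}c_{\nu\lambda}\,E^\sigma_\alpha F^\tau_{\dot\alpha},\qquad \nu=\lambda+\tfrac12(\sigma,\tau),\qquad c_{\nu\lambda}\in\CC .
\ee
Here $c_{\nu\lambda}=0$ unless both types belong to $S$. An ansatz of this form is familiar from unfolded field equations in multispinor notation (see e.g. \cite{Zin}). As in \cite{Jak}, draw an arrow $\lambda\to\nu$ when $c_{\nu\lambda}\neq0$, and call $c_{\nu\lambda}$ its weight. The arrows lie on the edges of a square lattice. It remains to decide when the operators (\ref{P}) commute.

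Suppose that they do. Their joint eigenvalues form a finite Lorentz invariant subset of $\CC^4$, which can only be $\{0\}$. The $\PP^a$ are therefore nilpotent. An arrow $\lambda\to\nu$ implies $V_\nu\subset\sum_a\PP^aV_\lambda$, because the right side is Lorentz invariant and there are no multiplicities. Two opposite arrows would make $V'=V_\lambda\oplus V_\nu$ a subspace of $\sum_a\PP^aV'$, contrary to nilpotency. So opposite arrows cannot occur.

Now take any weights without opposite arrows, and consider the block of $[\PP_{\alpha\dot\alpha},\PP_{\alpha'\dot\alpha'}]$ leading from $\lambda=(A,B)$ to a type $\kappa$. For $\kappa=\lambda$ it vanishes, since no path of two arrows returns to $\lambda$. For the four types $\kappa=(A\pm1,B\pm1)$ it vanishes because $E^\sigma_\alpha E^\sigma_{\alpha'}$ and $F^\tau_{\dot\alpha}F^\tau_{\dot\alpha'}$ are symmetric. For $\kappa=(A+\sigma,B)$ the intermediate types are $\nu_\pm=(A+\frac\sigma2,B\pm\frac12)$, and by (\ref{euler}) the block equals
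\be
\frac{\varepsilon_{\dot\alpha\dot\alpha'}}{2B+1}\left(c_{\kappa\nu_+}c_{\nu_+\lambda}-c_{\kappa\nu_-}c_{\nu_-\lambda}\right)E^\sigma_\alpha E^\sigma_{\alpha'} .
\ee
This holds also for $B=0$, where $\nu_-$ is absent. The case $\kappa=(A,B\pm1)$ follows by exchanging $z$ and $w$. The operators thus commute if and only if
\be\label{square}
c_{\kappa\nu}c_{\nu\lambda}=c_{\kappa\nu'}c_{\nu'\lambda},\qquad \nu'=\lambda+\kappa-\nu,
\ee
whenever the lattice steps $\nu-\lambda$ and $\kappa-\nu$ are perpendicular.

Accordingly, we call a finite oriented graph on the lattice {\it admissible} if it has no opposite arrows, and if each path $\lambda\to\nu\to\kappa$ that turns by a right angle is accompanied by the path $\lambda\to\nu'\to\kappa$. Two such paths bound a {\it commutative square}. Every admissible graph carries a representation, for instance with all weights equal to one.

Suppose that there are $n_1$ arrows and $n_2$ commutative squares. Order the squares by the value of $A+B$ at their centers. The relation (\ref{square}) for a square determines the weight of the side on which $A+B$ is largest, and this side belongs to no earlier square. The other $n_1-n_2$ weights are arbitrary nonzero numbers.

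Every invariant subspace is a sum of some of the $V_\lambda$. Hence $\rho$ is indecomposable exactly when the graph is connected. The translations form the only nonzero proper ideal of the Poincar\'e algebra, and a discrete normal subgroup is central. Hence $\rho$ is faithful exactly when there is an arrow.

\subsection{The nondegenerate fields}

Call two fields equivalent if, up to constant phases of $a$ and $a^c$, they are related by a constant invertible matrix that intertwines their representations. By rescaling the $V_\lambda$ we can set all $u_\lambda=1$ in (\ref{psit}). An equivalence between two fields normalized in this way is a multiple of the identity, and does not change the weights. We have arrived at the classification.

\result{1}{The equivalence classes of nondegenerate Poincar\'e fields of a given particle are in bijection with the nonempty admissible graphs whose vertices satisfy (\ref{allowed}), equipped with nonzero weights obeying (\ref{square}). The field is $\psi(x)=e^{ix\cdot\PP}\bigoplus_{\lambda\in S}\phi_\lambda(x)$, with $\PP$ given by (\ref{P}). Each graph yields a family $(\CC\setminus\{0\})^{n_1-n_2}$ of inequivalent fields. The representation is faithful and indecomposable if and only if the graph is connected and has at least two vertices.}

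\head{The massive case}

For $j=0$ the smallest such graph joins $(0,0)$ and $(\frac12,\frac12)$. One of its two orientations gives the five--component field of \cite{Kaz}. For $j=\frac12$ it joins $(\frac12,0)$ and $(0,\frac12)$, and gives the two spinor fields of \cite{Kaz}.

For $j\ge1$ the types $(j,0)$ and $(0,j)$ are not neighbors. Every other type obeying (\ref{allowed}) has $A,B\geq\frac12$, so its dimension is at least $4(A+B)\ge4j$. For all $j>0$ the least number of components is therefore $6j+1$. It is attained by $(j,0)\oplus(j-\frac12,\frac12)$, which is the Lorentz content of Hurley's equations \cite{Hur}.

\head{The massless case}

The types with $B-A=h$ lie on one line of the lattice, so no path turns. A connected graph is a chain of $n$ consecutive types. All its $2^{n-1}$ orientations are admissible and all its weights are free. The least number of components of a faithful nondegenerate field is $(2|h|+1)+2(2|h|+2)=6|h|+5$.

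\section{Lagrangians}\label{lagr}

\subsection{General formalism}

We now allow any $\rho$ and any field (\ref{psit}), degenerate or not. Consider a real, local, Poincar\'e invariant action that is bilinear in $\psi^\dag$ and $\psi$. When it is written in terms of $\tilde\psi$, its Euler--Lagrange operator commutes with ordinary translations and so has constant coefficients. Up to a divergence, the Lagrangian is
\be\label{L}
\mathcal{L}=\psi^\dag\rho^\dag(-x)K(i\partial)\big[\rho(-x)\psi\big],\qquad
\rho^\dag(\Lambda)K(\Lambda p)\rho(\Lambda)=K(p),
\ee
where $K(p)$ is a polynomial matrix, Hermitian for real $p$. We say that $\mathcal{L}$ is {\it a Lagrangian for $\psi$} if there is a polynomial matrix $N(p)$ such that
\be\label{KN}
K(p)N(p)=p^2-m^2,\qquad N(p)=u(p)u^\dag(p)\quad\text{for } p^2=m^2,\ p^0>0 .
\ee
The matrix $N$ is the Klein--Gordon divisor \cite{Tak}. The condition says that $K^{-1}$ is the propagator of $\tilde\psi$ up to contact terms. It fixes the sign of the residue and excludes all other poles, real or complex. It also excludes gauge freedom. No bound is placed on the degree of $K$.

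On the mass shell, $\ker K(p)$ is spanned by the columns of $u(p)$. Indeed, $KN=0$ there. Conversely, differentiating $NK=p^2-m^2$ with respect to $p^0$ shows that $K\xi=0$ implies $2p^0\xi=N(\partial K/\partial p^0)\xi$.

\head{Dependence on the coordinates}

Suppose that the field equation for $\psi$ itself has constant coefficients. Let $k$ be the standard momentum and let $\xi\in\ker K(k)$. Then $e^{-ik\cdot x}\rho(x)\xi$ is a solution, and so are its derivatives. This gives $\PP^a\xi\in\ker K(k)$. The $\PP^a$ commute and are nilpotent, so they have a common null vector in $\ker K(k)$. Their common null vectors form a subspace invariant under the little group, which acts irreducibly on $\ker K(k)$. Thus $\PP^au(k)=0$, and by covariance and (\ref{psit}), $\PP^a\tilde\psi=0$.

Consequently, {\it every Lagrangian for $\psi$ depends explicitly on $x$, unless $\psi=\tilde\psi$}. This proves in general what was found in the two examples of \cite{Kaz}.

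\head{Covariant matrices in the rest frame}

Let $\cA$ be the algebra of polynomial matrices with $X(\Lambda p)=\rho(\Lambda)X(p)\rho^{-1}(\Lambda)$. Under rotations, $V=\bigoplus_sM_s\otimes\CC^{2s+1}$, where $M_s$ is the multiplicity space of spin $s$. For $X\in\cA$,
\be
X(\mu,0,0,0)=\bigoplus_sX_s(\mu)\otimes1 .
\ee
The {\it sectors} $X_s$ determine $X$, because the time--like momenta form an open set. Covariance extends to the complexified Lorentz group $SL(2,\CC)\times SL(2,\CC)$. Its element $(1,-1)$ reverses $p$ and acts on $V$ as $\theta=(-1)^{2B}$. Hence
\be\label{graded}
X_s(-\mu)=\theta X_s(\mu)\theta .
\ee
Matrices with this property will be called {\it graded}. Two facts about $\cA$ are needed.

(i) {\it There is an integer $r$ such that every collection of graded polynomials $X_s$ divisible by $\mu^r$ comes from an element of $\cA$.} It suffices to treat $\mu^nT$, where $T\in\mathrm{End}V$ commutes with rotations and $\theta T\theta=(-1)^nT$. Decompose $\mathrm{End}V$ into types. Only the types $(\frac l2,\frac l2)$, that is, the traceless symmetric tensors of rank $l$, contain a rotation invariant vector. That vector is unique up to a factor, and $T$ has components only for even $n-l$. The traceless part of $p^{\otimes l}$, multiplied by $(p^2)^{(n-l)/2}$, reduces at rest to $\mu^n$ times such a vector. So any $r\geq1$ that is at least the largest $l$ will do.

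(ii) Put $\chi_\lambda(s)=1$ if the type $\lambda$ contains spin $s$, and $\chi_\lambda(s)=0$ otherwise. {\it As $Z$ runs over the elements of $\cA$ that are homogeneous of degree two, $\Tr Z_s$ runs over the functions}
\be\label{traces}
\mu^2\sum_{\lambda\in S}\big(x_\lambda+y_\lambda s(s+1)\big)\chi_\lambda(s),\qquad x_\lambda,y_\lambda\in\CC .
\ee
Only the diagonal blocks of $Z$ contribute to the trace. The quadratic polynomials in $p$ have types $(0,0)$ and $(1,1)$. The space $\mathrm{End}V_\lambda$ contains the first once. It contains the second once if $AB\neq0$, and not at all otherwise. Two covariant blocks are at hand: $p^2$, and the square $W(p)$ of the Pauli--Lubanski vector, normalized by $W_s=\mu^2s(s+1)$. They are independent when $AB\ne0$, so they span all possibilities.

\subsection{General procedure for constructing the Lagrangians of massive fields}\label{proc}

For massive fields we choose units in which $m=1$. The amplitude at rest is $u(k)=u\otimes1$ with a nonzero vector $u\in M_j$.

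Suppose that (\ref{KN}) holds. Then $K(0)$ is a nondegenerate invariant Hermitian form. Such a form pairs $(A,B)$ only with $(B,A)$, so
\be\label{sym}
n_{(A,B)}=n_{(B,A)} .
\ee
The matrices $D=K(0)^{-1}K$ and $(p^2-1)D^{-1}=NK(0)$ belong to $\cA$. By (\ref{KN}) and (\ref{graded}), the sectors of the second one vanish at $\mu=\pm1$ for $s\ne j$, and have rank one there for $s=j$. So $D_s^{-1}$ is polynomial for $s\ne j$. The matrix $D_j^{-1}$ has only simple poles at $\pm1$, with residues of rank one, and its determinant has at most simple poles there. Since $D(0)=1$ and $D_j(\pm1)$ is singular, we obtain
\be\label{dets}
\det D_s=1\quad(s\neq j),\qquad\det D_j=1-\mu^2 .
\ee
This is the usual test for the absence of unwanted spins \cite{ADY,MM}. Expand $\log D$ in homogeneous elements of $\cA$, and let $-Z$ be its term of degree two. From $\log\det=\Tr\log$ we find
\be\label{Z}
\Tr Z_s=\delta_{sj}\,\mu^2 .
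\ee
By (ii), there must be numbers $x_\lambda,y_\lambda$ such that
\be\label{crit}
\sum_{\lambda\in S}\big(x_\lambda+y_\lambda s(s+1)\big)\chi_\lambda(s)=\delta_{sj}\qquad\text{for all }s .
\ee
Only the lowest order of the nonlinear equations (\ref{dets}) has been used. We shall show that there is no further obstruction.

\result{2}{A massive field of spin $j$, in any finite--dimensional representation $\rho$, has a Lagrangian if and only if (\ref{sym}) holds and the linear system (\ref{crit}) is solvable. In particular, the answer depends neither on the generators of translations nor on the vector $u$.}

Assume the two conditions. The construction has three steps. We solve (\ref{dets}) by a formal power series, replace it by a polynomial in each sector, and use (i) to join the sectors together.

By (\ref{sym}), the exchange $z\leftrightarrow w$ defines a matrix $\beta$ on $V$ with
\be
\beta=\beta^\dag=\beta^{-1},\qquad\rho^\dag(\Lambda)\beta\rho(\Lambda)=\beta,\qquad\beta\theta=(-1)^{2j}\theta\beta .
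\ee
It commutes with rotations, and we use the same letter for its action on $M_s$. The involution $X^\star=\beta X^\dag\beta$, with $p$ treated as real, preserves $\cA$ and the graded matrices.

\head{The formal solution}

By (ii) there is a $Z\in\cA$ of degree two that satisfies (\ref{Z}). Replacing it by $(Z+Z^\star)/2$, we may assume that $Z^\star=Z$. Define
\be\label{X}
X=Z\,\frac{\log(1-p^2)}{p^2}.
\ee
This is a formal series without constant term, whose homogeneous parts belong to $\cA$. We have $X^\star=X$, and the sectors of $e^X$ have the determinants (\ref{dets}).

\head{The polynomial sectors}

Put $C_s=1$ for $s\neq j$. For integer $j$, choose a unit vector $e\in M_j$ that is an eigenvector of both $\beta$ and $\theta$. For half--integer $j$, choose a unit vector with $\beta e=e$ and put $f=\theta e$, so that $\beta f=-f$. Define
\be
C_j=1-\mu^2ee^\dag\quad(j\text{ integer}),\qquad C_j=1-\mu\,(ee^\dag-ff^\dag)\quad(j\text{ half--integer}).
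\ee
The $C_s$ are graded, obey $C_s^\star=C_s$ and have the determinants (\ref{dets}). The graded formal series
\be
\hat G_s=C_s^{-1/2}e^{X_s/2}
\ee
therefore satisfy $\hat G_s(0)=1$, $\det\hat G_s=1$ and $\hat G_s^\star C_s\hat G_s=e^{X_s}$.

By Appendix \ref{A2}, there are graded polynomials $G_s=\hat G_s+O(\mu^r)$ whose determinants are exactly one. Moreover, $G_j(1)$ can be any matrix of determinant one. We choose it so that $G_j(1)u$ is proportional to $e$, which is automatic if $\dim M_j=1$. The graded polynomials
\be
D_s=G_s^\star C_sG_s=e^{X_s}+O(\mu^r)
\ee
satisfy (\ref{dets}) exactly.

\head{The covariant Lagrangian}

The terms of $e^X$ of degree less than $r$ form an element of $\cA$. Its sectors differ from the $D_s$ by graded polynomials divisible by $\mu^r$. By (i), the $D_s$ are the sectors of some $D\in\cA$. The matrix $K=\beta D$ is polynomial and has the covariance (\ref{L}). Its sectors $K_s=G_s^\dag\beta C_sG_s$ are Hermitian. Thus $K(p)$ is Hermitian for time--like $p$, and therefore for all real $p$.

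The matrices $(\mu^2-1)K_s^{-1}$ are polynomial. They vanish at $\mu=1$ for $s\neq j$. For $s=j$ the value at $\mu=1$ is a nonzero real multiple of $G_j(1)^{-1}ee^\dag G_j(1)^{\dag-1}$, and hence of $uu^\dag$. Multiplying $K$ by a real constant makes this value equal to $uu^\dag$.

Finally, let $N=(p^2-1)K^{-1}$. Since $\det K$ is a constant times $(p^2-1)^{2j+1}$, the entries of $N$ are polynomials divided by a power of $p^2-1$. By covariance and the preceding paragraph, they are locally bounded near the mass shell. A polynomial that vanishes on the shell is divisible by $p^2-1$, so the denominators cancel. Thus $N$ is polynomial, and boosting from rest gives (\ref{KN}). This proves Result 2.

\subsection{Parity}\label{parity}

A parity matrix is a matrix $\Pi$ with $\Pi^2=1$ and $\Pi\rho(\Lambda)\Pi=\rho(\Lambda^{\dag-1})$. As in \cite{Kaz}, it acts by $\tilde\psi(x)\to\Pi\tilde\psi(\mathcal{P}x)$, so its action on $\psi$ may depend on $x$. The Lagrangian is invariant if $\Pi^\dag K(\mathcal{P}p)\Pi=K(p)$. In that case each $D_s$ commutes with $\Pi$, and $u$ is an eigenvector of $\Pi$. We fix the sign of $\Pi$ by $\Pi u=u$, and denote the eigenspaces of $\Pi$ in $M_s$ by $M_s^\pm$.

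Each determinant in (\ref{dets}) now splits into two polynomials $d_s^\pm$, both equal to one at $\mu=0$. For $s\neq j$ they are constant, while $d_j^+(1)=0$. For integer $j$, the matrix $\theta$ commutes with $\Pi$ and both factors are even. For half--integer $j$, it exchanges $M_s^+$ and $M_s^-$, so $d_s^-(\mu)=d_s^+(-\mu)$. Consequently
\be\label{dpm}
(d_j^+,d_j^-)=(1-\mu^2,\,1)\quad(j\text{ integer}),\qquad d_j^\pm=1\mp\mu\quad(j\text{ half--integer}).
\ee
Let $-Y$ and $-Z$ be the terms of $\log D$ of degrees one and two. In addition to (\ref{Z}) we obtain
\be\label{tw}
\Tr\Pi Z_s=\delta_{sj}\mu^2\quad(j\text{ integer}),\qquad\Tr\Pi Y_s=2\delta_{sj}\mu\quad(j\text{ half--integer}).
\ee

Conversely, suppose that homogeneous elements of $\cA$ satisfying (\ref{Z}) and (\ref{tw}) exist. Average the scalar product over $\Pi$, which preserves $\rho^\dag(\Lambda)=\rho(\Lambda^\dag)$, and take $\beta=\Pi$. Average $Z$, and $Y$ if $j$ is half--integer, over $\star$ and over $X(p)\to\Pi X(\mathcal{P}p)\Pi$. The traces are unchanged, and the sectors now commute with $\Pi$.

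For integer $j$, the series $e^X$ defined by (\ref{X}) has the determinants (\ref{dpm}). So does $C_j$ if we choose $e\in M_j^+$. Appendix \ref{A2} can then be applied on $M_s^+$ and $M_s^-$ separately.

For half--integer $j$, conjugation by $\theta$ shows that $\Tr Y_s=\Tr\Pi Z_s=0$. Replace (\ref{X}) by
\be
X=Z\,\frac{\log(1-p^2)}{p^2}-Y\sum_{n\ge0}\frac{(p^2)^n}{2n+1}.
\ee
Its trace on $M_s^\pm$ is $\delta_{sj}\log(1\mp\mu)$, so again $e^{X_s}$ and $C_s$ have the same determinants on both eigenspaces. Apply the ungraded form of Appendix \ref{A2} on $M_s^+$, and define $G_s$ on $M_s^-$ by (\ref{graded}).

In both cases the $D_s$ commute with $\Pi$. The last step of Subsection \ref{proc} then yields a parity invariant Lagrangian.

It remains to evaluate the traces (\ref{tw}). Split $V$ into irreducible summands on which $\Pi$ acts as the exchange $z\leftrightarrow w$, up to a sign for $A=B$. Only the blocks leading from a summand $(A,B)$ to its image $(B,A)$ contribute. The space of such maps contains $(\frac l2,\frac l2)$ at most once, and only if $l-2|A-B|$ is even and nonnegative. In degree one we therefore need $|A-B|=\frac12$, and in degree two $|A-B|=0$ or $1$.

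The blocks with $A=B$ were found in (ii). For $A-B=\frac12$ or $1$, the block at rest is a multiple of $(\mu\,w\cdot\partial_z)^{2(A-B)}$, since $p^{\alpha\dot\alpha}E^-_\alpha F^+_{\dot\alpha}$ reduces to a multiple of $\mu\,w\cdot\partial_z$. The highest weight vector of spin $s$ in $V_{(A,B)}$ is
\be\label{hw}
f^s_{AB}=(z_1w_2-z_2w_1)^{A+B-s}z_1^{s+A-B}w_1^{s-A+B},\qquad
w\cdot\partial_z\,f^s_{AB}=(s+A-B)f^s_{A-\frac12,B+\frac12},
\ee
and the exchange sends it to $(-1)^{A+B-s}f^s_{BA}$. The contributions to the traces are thus arbitrary multiples of
\be
\mu\,(-1)^{s-j}(2s+1)\chi_\lambda(s)\quad\left(A-B=\tfrac12\right),\qquad \mu^2(-1)^ss(s+1)\chi_\lambda(s)\quad(A-B=1).
\ee
The reverse blocks give the same functions. For $A-B=\frac12$, the function $\chi_\lambda$ is the indicator of $s\le A+B$. A combination of such indicators can equal $\delta_{sj}$ only by using the endpoint $j$ and, if $j>\frac12$, the endpoint $j-1$. We have proved the following.

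\result{3}{Let $\Pi$ be a parity matrix with $\Pi u=u$. For half--integer $j$, a parity invariant Lagrangian exists if and only if $S$ contains the type with $A-B=\frac12$, $A+B=j$ and, when $j>\frac12$, the type with $A-B=\frac12$, $A+B=j-1$. For integer $j$, it exists if and only if (\ref{crit}) can be solved together with
\be\label{critP}
\sum_{A=B}\eta_\lambda\big(x_\lambda+y_\lambda s(s+1)\big)\chi_\lambda(s)+\sum_{A-B=1}t_\lambda\, s(s+1)\chi_\lambda(s)=(-1)^j\delta_{sj}.
\ee
In both equations $\lambda$ then runs over the irreducible summands of $V$. The $t_\lambda$ are additional unknowns, and $\Pi=\eta_\lambda(-1)^s$ on a summand with $A=B$.}

\subsection{The nondegenerate Poincar\'e fields}

We return to the fields of Result 1, with a connected graph and at least two vertices.

\head{The massive case}

The spins common to all the types form the range
\be
I=\{s:\ \max_S|A-B|\le s\le\min_S(A+B)\},
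\ee
which contains $j$. On $I$, the left side of (\ref{crit}) is an affine function of $s(s+1)$. It cannot vanish at two points and equal one at a third. So $I$ must have at most two elements.

Conversely, let $I$ have at most two elements. One term of (\ref{crit}) can then be chosen to agree with $\delta_{sj}$ on $I$. Let $s_0\notin I$ be a spin that occurs in $V$. It belongs to some types and not to others, so by connectedness there are neighbors $\lambda,\nu$ with $\chi_\lambda(s_0)=1$ and $\chi_\nu(s_0)=0$. A lattice step changes just one of $A+B$ and $A-B$, by one unit. Hence $\chi_\lambda(s)-\chi_\nu(s)=\delta_{ss_0}$, and the value at each such $s_0$ can be corrected separately. Thus (\ref{crit}) is solvable.

\head{The massless case}

Write $K=\sum K^{(n)}$ and $N=\sum N^{(n)}$ as sums of homogeneous parts. The amplitude of type $(A,B)$ is homogeneous of degree $A+B$ on the light cone. Indeed, it is obtained by applying $2\min(A,B)$ derivatives to the field with $AB=0$, whose amplitude is the $2|h|$--th power of the spinor of $p$.

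Suppose that $(0,0)\notin S$. A polynomial of degree at most one that vanishes on the cone is zero. So (\ref{KN}) gives $N^{(0)}=0$, and $N^{(1)}$ can be nonzero only in the diagonal block of a type with $A+B=\frac12$. The terms of degree two in (\ref{KN}) are
\be
K^{(0)}N^{(2)}+K^{(1)}N^{(1)}=p^2 .
\ee
If $h\neq0$, the types $(A,B)$ and $(B,A)$ never both occur, so $K^{(0)}=0$. Then $N^{(1)}$ is invertible off the cone and $V$ is a single Weyl spinor, contrary to assumption. If $h=0$, then $N^{(1)}=0$ and $K(0)$ is invertible. This is impossible, because $\det K$ vanishes on the cone.

If $(0,0)\in S$, then $h=0$ and $\tilde\psi=(\phi,\Phi)$, where $\phi$ is a scalar and $\Phi=Q(i\partial)\phi$ for a covariant polynomial $Q$. Let $\mathcal{L}_0$ be the Lagrangian for $\phi$, and put
\be\label{adjoin}
\mathcal{L}=\mathcal{L}_0(\phi)+(\Phi-Q\phi)^\dag\beta\,(\Phi-Q\phi).
\ee
The substitution $\Phi\to\Phi+Q\phi$ has a polynomial inverse and separates the two terms, so (\ref{KN}) holds. The two cases together give the following answer.

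\result{4}{A faithful, indecomposable, nondegenerate Poincar\'e field with $m>0$ has a Lagrangian if and only if $S$ is symmetric under $A\leftrightarrow B$ and
\be\label{closed}
\min_S(A+B)-\max_S|A-B|\le1 .
\ee
For $m=0$, it has a Lagrangian in the sense of (\ref{KN}) if and only if $h=0$ and $(0,0)\in S$.}

For $m>0$, such a set $S$ contains a type with $A-B=d$ for each $d=-(j-1),\dots,j-1$. This follows from symmetry, connectedness and (\ref{closed}). That type has dimension at least $(j+1)^2-d^2$. For $j\ge\frac32$, the chain $A+B=j$, $|A-B|\le j-1$ attains these bounds. The least number of components is therefore
\be
\binom{2j+3}{3}-2(2j+1)=12,\ 25,\ 44,\dots\qquad\left(j=\tfrac32,\ 2,\ \tfrac52,\dots\right).
\ee
For $j=0,\frac12,1$, inspection of the smallest types gives $5$, $4$ and $10$.

These Lagrangians have no auxiliary components that vanish on shell. The price is parity: {\it no nondegenerate massive field of spin $j\ge\frac32$ has a parity invariant Lagrangian.} For half--integer $j$, Result 3 demands a type with $A+B=j-1$, which violates (\ref{allowed}). For integer $j$, all the types have $A+B\geq j$. The left side of (\ref{critP}) is then affine in $s(s+1)$ for $0\le s\le j$, which forces $j\le1$.

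\head{The $j=3/2$ example}

Let $V=(1,\frac12)\oplus(\frac12,1)$, the $\gamma$--traceless vector--spinor, with an arrow in either direction. In each $M_s$ use a basis consisting of a unit vector of the first type and its image under $\beta$. By (\ref{hw}), the covariant block $\Sigma$ of degree one can be normalized to the values $\mu$ and $-\mu/2$ for $s=\frac32$ and $\frac12$. The block $\Omega=\frac54p^2-\frac13W$ has the values $0$ and $\mu^2$. Put
\be
K=\begin{pmatrix}\Sigma&-1-\Omega/8\\-1-\Omega/8&\ \Sigma\,(1+\Omega/16)\end{pmatrix}.
\ee
Then
\be
\det K_{3/2}=\mu^2-1,\qquad\det K_{1/2}=\frac{\mu^2}{4}\Big(1+\frac{\mu^2}{16}\Big)-\Big(1+\frac{\mu^2}{8}\Big)^2=-1 .
\ee
This is a third order Lagrangian for spin $3/2$, with $u=(1,1)^T$ and without the usual auxiliary spinor.

\head{An example for every $j>0$}

Let $g(t)$ be the Taylor polynomial of $\sqrt{1-t}$ of degree $2j-1$. Then $q(t)=(g(t)^2-1+t)/t^{2j}$ is a polynomial. Also $g(1)>0$, since the partial sums at $t=1$ decrease strictly to zero. The maps from $(j,0)$ to $(0,j)$ form the type $(j,j)$, so there is a covariant block of degree $2j$. On $(j,0)\oplus(0,j)$ we may thus put
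\be
K_j=\begin{pmatrix}\mu^{2j}&-g(\mu^2)\\-g(\mu^2)&\ \mu^{2j}q(\mu^2)\end{pmatrix},\qquad\det K_j=\mu^2-1,\qquad u=\begin{pmatrix}g(1)\\1\end{pmatrix}.
\ee
The remaining types with $A+B=j$ are adjoined as in (\ref{adjoin}). Their fields are derivatives of the $(j,0)$ field. The result is a chain, any orientation of which is admissible. Formula (\ref{L}) now gives an explicit Lagrangian for a faithful, indecomposable, nondegenerate field of spin $j$. For $j=\frac12$ we have $g=q=1$, and recover the spinor Lagrangian of \cite{Kaz}.

\subsection{The Fierz--Pauli fields}

Results 2 and 3 hold in particular for $\PP=0$. Let $V$ consist of a traceless symmetric tensor of rank $j\ge2$ and of some traceless symmetric tensors of lower ranks. The latter contain no spin $j$, so they vanish on shell. Let $l$ be the largest of the lower ranks, with $l=-1$ if there are none.

For $l<s\le j$ only one type contributes to (\ref{crit}). As before, this requires $j-l\le2$. Conversely, for $l=j-1$ or $l=j-2$,
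\be
\delta_{sj}=\frac{s(s+1)-j(j-1)}{2j}\,\Big(\chi_{(\frac j2,\frac j2)}(s)-\chi_{(\frac l2,\frac l2)}(s)\Big).
\ee
With the ordinary parity of tensors, normalized by $\Pi u=u$, all $\eta_\lambda$ equal $(-1)^j$. Equation (\ref{critP}) then coincides with (\ref{crit}).

For the two ranks $j$ and $j-2$ the field may also be taken real. The representations of integer spin are real, so each $M_s$ has a real form, in which $Z$, $\beta$, $e$ and $u$ can be chosen real. Fact (i) holds over $\mathbb{R}$ by taking real parts, and Appendix \ref{A2} holds over $\mathbb{R}$ too. The construction thus gives a real symmetric $K(p)$. It is even in $p$ because $\theta$ is a scalar, so $K(i\partial)$ has real coefficients. We combine this with the half--integer part of Result 3.

\result{5}{Let a massive particle of integer spin $j\ge2$ be described by a traceless symmetric tensor of rank $j$. A set of auxiliary traceless symmetric tensors of lower ranks admits a Lagrangian if and only if it includes rank $j-1$ or rank $j-2$. In particular, one real double--traceless tensor of rank $j$ has a parity invariant Lagrangian. For $j=n+\frac12\geq\frac32$, two $\gamma$--traceless symmetric tensor--spinors, of ranks $n$ and $n-1$, suffice for a parity invariant Lagrangian, and every parity invariant Lagrangian for this spin contains both.}

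For integer $j$ this uses $(j-1)^2$ auxiliary components, which is the minimum in the stated class. The systems of \cite{SS} use $j^2$, and the Lagrangians of \cite{SH} use $j(j-1)(2j-1)/6$. For half--integer $j$, all the auxiliary fields of \cite{SH} with ranks below $n-1$ are dispensed with. There is no conflict with the need for an extra scalar in the spin $3$ models of \cite{MM}, because those models are restricted to two derivatives.

\section{Conclusions}\label{conc}

The Poincar\'e fields with independent components are classified by weighted oriented graphs on the lattice of Lorentz types. Apart from the absence of opposite arrows, the only rule is that every turning path closes to a commutative square. The two fields with Lagrangians in \cite{Kaz} correspond to the smallest graphs.

The existence of a Lagrangian for a massive field is decided at second order in the momentum. Once the linear conditions of that order are met, the higher orders can be arranged so that both the Lagrangian and the numerator of the propagator are polynomial.

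It follows that every massive particle has a Lagrangian description by a faithful indecomposable representation with independent components. This confirms the suggestion of \cite{Kaz} for massive particles. Such a description always depends explicitly on the coordinates, and above spin one its Lagrangian cannot be parity invariant. For a massless particle of a single helicity, and in the absence of gauge freedom, such a description exists only for helicity zero.

\section{Possible directions for further investigations}

Our results concern free fields. The Lagrangians generally contain higher derivatives. Condition (\ref{KN}) guarantees that these bring no additional free solutions, but we make no such claim after coupling to electromagnetism or gravity. We have also not determined the least order of derivatives for a given representation.

Massless fields with gauge freedom lie outside our definition of a Lagrangian and need a separate treatment. Representations with repeated Lorentz types are covered by Results 2 and 3, but we have not classified them.

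\section{Appendix: Notation and conventions}\label{A1}

The metric and the space inversion $\mathcal{P}$ are both $\mathrm{diag}(1,-1,-1,-1)$. We write $p^2=p\cdot p$ and $d\Gamma_p=d^3p/((2\pi)^32p^0)$. The letter $\Lambda$ denotes both an element of $SL(2,\CC)$ and the Lorentz transformation it covers.

The spinors $z$ and $w$ are independent variables spanning the representations $\Lambda$ and $\Lambda^{\dag-1}$, so they transform alike under rotations. A four--vector carries one index of each kind. We put $\varepsilon_{12}=-\varepsilon_{21}=1$ and $w\cdot\partial_z=w_1\partial/\partial z_1+w_2\partial/\partial z_2$. Each $V_{(A,B)}$ has the scalar product induced from $\CC^2$, and distinct summands of $V$ are orthogonal. Then $\rho^\dag(\Lambda)=\rho(\Lambda^\dag)$. The exchange $z\leftrightarrow w$ is a unitary map from $V_{(A,B)}$ to $V_{(B,A)}$ that turns $\rho(\Lambda)$ into $\rho(\Lambda^{\dag-1})$.

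\section{Appendix: Polynomial approximation of matrices of determinant one}\label{A2}

The following statement is a graded form of the classical strong approximation property of $SL(n)$.

{\it Let $\theta=\mathrm{diag}(\theta_1,\dots,\theta_n)$ with $\theta_i=\pm1$. Let $\hat G(\mu)$ be a formal power series of $n\times n$ matrices, graded in the sense of (\ref{graded}), with $\hat G(0)=1$ and $\det\hat G=1$. For every $r\geq1$ and every $H\in SL(n,\CC)$ there is a graded polynomial $G$ with $\det G=1$, $G=\hat G+O(\mu^r)$ and $G(1)=H$. The same is true with the word ``graded'' omitted throughout, and with $\CC$ replaced by $\mathbb{R}$.}

For $n=1$ take $G=1$. For $n\geq2$ and $i\neq k$, let $T_{ik}(f)$ be the identity matrix with the additional entry $f(\mu)$ at the place $(i,k)$. Its determinant is one, and it is graded when $f(-\mu)=\theta_i\theta_kf(\mu)$.

Apply Gaussian elimination to $\hat G$. The pivots are even series with constant term one, so they are invertible. The multipliers have the required parity and vanish at $\mu=0$, so these properties persist. Thus graded matrices $T_{ik}(f)$ reduce $\hat G$ to a diagonal matrix of determinant one. That matrix is a product of blocks $\mathrm{diag}(d,d^{-1})$ at adjacent places $i,i+1$, with $d$ even and $d(0)=1$. For $d=1+xy$ we have
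\be
\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}=T_{21}(-y/d)\,T_{12}(x)\,T_{21}(y)\,T_{12}(-x/d).
\ee
Take $x=1$ if $\theta_i=\theta_{i+1}$, and $x=\mu$ otherwise. With $y=(d-1)/x$, all four factors are graded. Hence $\hat G$ is a finite product of graded matrices $T_{ik}(f)$.

Truncating every $f$ modulo $\mu^r$ gives a graded polynomial $G_0=\hat G+O(\mu^r)$ of determinant one. Write $G_0(1)^{-1}H$ as a product of constant matrices $T_{ik}(c)$. Replace each of them by $T_{ik}(c\mu^{r'})$, where $r'\in\{r,r+1\}$ satisfies $(-1)^{r'}=\theta_i\theta_k$. Multiplying $G_0$ on the right by this product gives $G$.

In the ungraded case all parity requirements are dropped and $x=1$ is used. Every step preserves reality.

\end{document}
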